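\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cof}{cof}

\title{A central limit theorem for the Euler integral of every isotropic Gaussian field, and sharp conditions without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Euler integral over a growing cube of any non-constant, stationary, isotropic, $C^2$ Gaussian field on $\R^n$, $n\ge2$, is asymptotically normal in total variation, with variance of exactly volume order. No decay of correlations is assumed. Without isotropy, the same holds for $n\le23$ when the derivatives of the covariance of orders two to four lie in $L^{n+1}$, and for all $n$ when they do so on every coordinate subspace. Neither $n+1$ nor $23$ can be increased. In particular, the central limit theorem stated by Naitzat and Adler holds under much weaker hypotheses for $n\le23$, and fails for each $n\ge24$.
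\end{abstract}

\noindent\emph{Keywords:} Gaussian field, Euler integral, Wiener chaos, long memory, central limit theorem.

\section{Introduction}

The Euler characteristic $\chi$ is finitely additive, and so functions can be integrated against it. For a Morse function the result is a signed sum of critical values. We shall see that, for a Gaussian field, the signs cancel so well that the sum can behave as if the field had short memory, even when it does not.

\subsection{Euler integration}

Let $T=[0,m]^n$, $m\ge1$. Suppose that the sublevel and superlevel sets of $f:T\to\R$ have finite Euler characteristic and change homotopy type finitely often. The upper Euler integral of $f$ is
\[
\Psi_m[f]=\int_Tf\,\lceil d\chi\rceil=\int_0^\infty\big[1-\chi(f\le u)-\chi(f\le-u)\big]\,du .
\]

\subsection{A motivating application}

Baryshnikov and Ghrist (2009) used Euler integrals to count targets from the readings of a sensor network. Bobrowski and Borman (2012) added Gaussian noise $X$ and computed the resulting bias $\E\Psi_m[X]$. Confidence intervals call for the limit law of $\Psi_m[X]$, preferably under assumptions that require little knowledge of the noise.

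\subsection{A CLT for the Euler integral}

Naitzat and Adler (2015), henceforth [NA], state that
\begin{equation}\label{clt}
m^{-n/2}\big(\Psi_m[X]-\E\Psi_m[X]\big)\ \longrightarrow\ N(0,\sigma^2),\qquad\sigma^2>0,
\end{equation}
for fields that they call tame. Tameness requires non-degeneracy, an integrable covariance with integrable derivatives, and a third moment for the number of critical points. Their proof treats the interior of $T$. The boundary is left to the reader, and the positivity of $\sigma^2$ is asserted without proof. All our references are to the arXiv version of [NA].

Theorem \ref{main} proves \eqref{clt}, in total variation and with $\sigma^2>0$, for every non-constant isotropic $C^2$ field in dimension $n\ge2$. This covers monochromatic random waves, and fields whose correlations decay arbitrarily slowly. Without isotropy it is enough, in any dimension, that the derivatives of the covariance be $O(|t|^{-a})$ for some $a>n/(n+1)$. Integrability would ask for $a>n$. The theorem has no non-degeneracy or moment hypothesis, and it covers all tame fields when $n\le23$.

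Theorem \ref{sharp} shows that the exponent $n+1$ is optimal. It also shows that for $n\ge24$ there are tame fields for which the faces of the cube dominate and \eqref{clt} is false. We do not obtain a rate of convergence.

The reason behind these results is an exact chaos expansion, in which a face of dimension $k$ contributes only to chaoses of order greater than $k$. The interior therefore has Hermite rank $n+1$.

\subsection{Earlier work}

We know of no improvement on [NA] for the Euler integral itself. For the Euler characteristic of one excursion set, and related curvatures, CLTs under integrability conditions are due to Estrade and Le\'on (2016), M\"uller (2017) and, with rates, McAuley (2026). The closest work in method is that of Gass (2025). He proves a CLT for the chaoses of order at least $q$ of nodal volumes and critical point counts when the covariance is in $L^q$. He also bounds variances from below through convolutions of the spectral measure, an idea used in Lemma \ref{pos}. Maini and Nourdin (2024) found Gaussian limits under long memory for integrals of functions of an isotropic field.

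Several other ideas are borrowed. Obtaining chaos kernels by differentiating a mean goes back to Stroock (1987). Cancellation of chaoses through integration by parts is familiar for random waves; see Vidotto (2021). The role of the Hermite rank is that found by Breuer and Major (1983), Arcones (1994) and Dobrushin and Major (1979). That one Malliavin derivative gives convergence in total variation was shown, in the Breuer--Major setting, by Angst, Dalmao and Poly (2023). Bounding moments of zeros by local nondeterminism is due to Cuzick (1978).

\subsection{Outline of the paper}

Section 2 collects preliminaries and computes the mean Euler integral of a shifted field. Section 3 states and proves the CLT. Section 4 contains the counterexamples.

\section{Gaussian random fields and chaos expansions}

Constants $C,c>0$ may depend on the field, and on the chaos order when that is fixed, but never on $m$.

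\subsection{Admissible and tame fields}

We call a real, centred, stationary Gaussian field $X$ on $\R^n$ \emph{admissible} if its paths are a.s.\ $C^2$ and are not a.s.\ constant. Let $\rho$ be its covariance and $\mu$ its spectral measure, so that $\int|\lambda|^4d\mu<\infty$. Put
\[
\Lambda=-\nabla^2\rho(0),\qquad\psi(t)=\max_{2\le|\alpha|\le4}|\partial^\alpha\rho(t)| .
\]
The function $\psi$ is bounded and uniformly continuous. In [NA], a field of unit variance is \emph{tame} if:
\begin{itemize}
\item[(T1)] $(X,\nabla X,\nabla^2X)(0)$ is non-degenerate;
\item[(T2)] the fourth derivatives of $\rho$ have modulus of continuity $O(|\log|t||^{-1-\varepsilon})$ at $0$, for some $\varepsilon>0$;
\item[(T3)] the derivatives of $\rho$ of orders $0$ to $4$ are integrable and vanish at infinity;
\item[(T4)] for each $v$, the number of solutions of $\nabla X=v$ in a compact set has a third moment.
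\end{itemize}
Tame fields are admissible. Every field considered below is admissible and satisfies
\begin{equation}\label{standing}
\psi\in L^p(\R^n)\quad\text{for some integer }p .
\end{equation}

\subsection{Correlation structure}

\begin{lemma}\label{corr}
Let $X$ be admissible.
\begin{itemize}
\item[(i)] If $X$ is isotropic and $n\ge2$, then $\psi(t)=O(|t|^{-a})$ with $a=\min(1,(n-1)/2)$.
\item[(ii)] Under \eqref{standing}, $\psi$ vanishes at infinity and $\Lambda$ is positive definite. The operator norm $\omega(t)=\|\Lambda^{-1/2}\nabla^2\rho(t)\Lambda^{-1/2}\|$ satisfies $\omega(t)\le e^{-c\min(1,|t|^2)}$. For large $N$, $\omega^N$ is integrable on every coordinate subspace.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Fourier transform of the uniform measure on the unit sphere, and each of its derivatives, is bounded and $O(|t|^{-(n-1)/2})$. Hence it is at most $C|t|^{-a}$. Mixing over radii gives $\psi(t)\le C|t|^{-a}\int(|\lambda|^{2-a}+|\lambda|^{4-a})\,d\mu$.

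(ii) A uniformly continuous function in $L^p$ vanishes at infinity. By Wiener's theorem, applied to its one-dimensional projections, the non-zero measure $|\lambda|^2\mu$ therefore charges no affine hyperplane. In particular $\Lambda>0$. If $\ip{\Lambda u}{u}=1$, then
\[
1-|\ip{\nabla^2\rho(t)u}{u}|\ \ge\ \tfrac12\int\ip u\lambda^2\sin^2\ip t\lambda\,d\mu .
\]
Divided by $|t|^2$, the right side is a positive continuous function of $(u,t/|t|,|t|)$, up to and including $|t|=0$. Compactness and $\omega\to0$ give the bound on $\omega$. Finally, $\nabla^2\rho\in W^{1,N}(\R^n)$ for $N\ge p$. When also $N>n$, the Sobolev embedding in the normal variables gives the last claim.
\end{proof}

\subsection{Wiener chaos}

We write $X(x)=I_1(e^{\ii\ip x\cdot})$, where $I_q$ is the multiple Wiener integral of order $q$ on symmetric Hermitian kernels in $L^2(\mu^{\otimes q})$. Thus $\Var I_q(f)=q!\|f\|^2$. Colons denote Wick products. If $\Phi(h)$ is the integral of a homogeneous polynomial of degree $q$ in the $2$-jet of $h$, then ${:}\Phi(X){:}=I_q(f)$. Here $f(\lambda_1,\dots,\lambda_q)$ is the symmetric $q$-linear form of $\Phi$ evaluated at the functions $e^{\ii\ip{\lambda_j}\cdot}$.

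For $F=\sum_{q\ge1}I_q(f_q)$, put $\|F\|_*^2=\sum_qq\Var I_q(f_q)$. When this is finite, put $\Gamma(F)=\ip{DF}{-DL^{-1}F}$, in the usual notation of Malliavin calculus. Then $\E\Gamma(F)=\E F^2$ and, by Cauchy--Schwarz,
\begin{equation}\label{gamma}
\E|\Gamma(F)-\Gamma(G)|\le\|F-G\|_*(\|F\|_*+\|G\|_*).
\end{equation}
We use four standard facts. The first three are in Nourdin and Peccati (2012, Chapters 2, 5 and 6), and the last is Theorem 5.2 of Nourdin (2013).
\begin{itemize}
\item[(W1)] On a finite sum of chaoses, the $L^2$ and $L^4$ norms are equivalent.
\item[(W2)] Unit variance variables $I_q(f^m)$ converge in law to $N(0,1)$ if and only if $\|f^m\otimes_rf^m\|\to0$ for $0<r<q$.
\item[(W3)] If $F_m=\sum_{q\le Q}I_q(f_q^m)$ is bounded in $L^2$ and all these contractions tend to $0$, then $\Var\Gamma(F_m)\to0$.
\item[(W4)] $d_{TV}(F,N(0,\sigma^2))\le2\sigma^{-2}\,\E|\Gamma(F)-\sigma^2|$.
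\end{itemize}
View a kernel as a Hilbert--Schmidt operator from its first variable to the others, with operator norm $\|f\|_{op}$. For symmetric $f$,
\begin{equation}\label{op}
\|f\|_{op}^2\le\|f\otimes_1f\|=\|f\otimes_{q-1}f\|\le\|f\|_{op}\|f\| .
\end{equation}

\subsection{A Morse representation and a Rice formula}

Let $J$ run over the relatively open faces of $T$, including the interior $T^\circ$ and the vertices. Write $S=S(J)$ for the set of free coordinates of $J$, $k=|S|$ for its dimension, $E_J$ for the parallel coordinate subspace, and $\nabla_J$ for the tangential gradient. For $i\notin S$, put $\tau_i=1$ if $x_i=0$ on $J$, and $\tau_i=-1$ if $x_i=m$. Integration over a vertex means evaluation, and an empty determinant is $1$.

Suppose that $f$ is $C^2$, and that on the closure of each face its critical points are non-degenerate and have $\partial_if\ne0$ for $i\notin S$. Morse theory (Adler and Taylor, 2007, Section 9.3) expresses $\chi(f\le u)$ as a signed count of the critical points below $u$ at which $f$ increases inwards. Integrating in $u$, as in Bobrowski and Borman (2012), gives
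\begin{equation}\label{morse}
\Psi_m[f]=\sum_J\ \sum_{x\in J:\,\nabla_Jf(x)=0}f(x)\operatorname{sgn}\det\nabla_J^2f(x)\prod_{i\notin S}1\{\tau_i\partial_if(x)>0\}.
\end{equation}
This applies a.s.\ to $X+h$ for each deterministic $h\in C^2$. Indeed, let $Z:\R^k\to\R^{k'}$ be a $C^1$ field with uniformly bounded one-point densities. By Fatou's lemma, $\liminf_{\varepsilon\to0}\varepsilon^{-k'}\mathrm{Vol}\{|Z|<\varepsilon\}$ is a.s.\ finite on bounded sets. It would be infinite near any zero if $k'>k$, and near a degenerate zero if $k'=k$.

Let $\phi_A$ be the $N(0,A)$ density. Define the entire function
\[
\gamma_J^A(v)=\int_{\{y\,:\ y_S=0,\ \tau_iy_i>0\ (i\notin S)\}}\phi_A(v-y)\,dy ,
\]
with $\gamma_{T^\circ}^A=\phi_A$, and set
\[
M^A(f;\varphi)=\sum_J\int_J\varphi\,\det(\nabla_J^2f)\,\gamma_J^A(\nabla f).
\]
We write $\cof$ for the cofactor matrix, which is $1$ for a $1\times1$ matrix.

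\begin{lemma}\label{variation}
For $f,h,\varphi\in C^2$,
\[
\frac d{ds}M^A(f+sh;\varphi)\Big|_{s=0}=-\sum_{\dim J\ge1}\int_J\ip{\cof(\nabla_J^2f)\nabla_Jh}{\nabla_J\varphi}\,\gamma_J^A(\nabla f).
\]
\end{lemma}

\begin{proof}
Both sides are continuous in the $C^2$ topology, so we may take the functions smooth. Put $H=\nabla_J^2f$ and $W_J=\gamma_J^A(\nabla f)\cof(H)\nabla_Jh$, with $W_J=0$ at vertices. For $i\notin S$, let $J+i$ be the face adjacent to $J$ whose free coordinates are $S\cup\{i\}$. Then $\partial_i\gamma_J^A=\tau_i\gamma_{J+i}^A$.

The rows of $\cof H$ are divergence free, and $H\cof H=(\det H)I$. So the $s$-derivative of $\det(\nabla_J^2f)\gamma_J^A(\nabla f)$ equals
\[
\operatorname{div}_JW_J+\sum_{i\notin S}\tau_i\gamma_{J+i}^A(\nabla f)\big[\partial_ih\det H-\ip{\nabla_J\partial_if}{\cof(H)\nabla_Jh}\big].
\]
By Cramer's rule, the $i$-th summand is $\tau_i(W_{J+i})_i$. Multiply by $\varphi$, integrate, and apply the divergence theorem on each face. The outer normal of $J+i$ along $J$ is $-\tau_i$ times the $i$-th coordinate vector, so the boundary integrals cancel these summands.
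\end{proof}

Write $\gamma_J=\gamma_J^\Lambda$, and let $\gamma_{J,l}$ be its homogeneous Taylor term of degree $l$. For $q>k\ge1$, define
\begin{equation}\label{u}
u_{J,q}(h)=-\frac1{q(q-1)}\ip{\cof(\nabla_J^2h)\nabla_Jh}{\nabla_Jh}\,\gamma_{J,q-k-1}(\nabla h),
\end{equation}
which is homogeneous of degree $q$. Set
\[
\Phi_1(h)=\sum_{\dim J=0}\gamma_J(0)h(J),\qquad\Phi_q(h)=\sum_{1\le\dim J<q}\int_Ju_{J,q}(h)\quad(q\ge2).
\]

\begin{lemma}\label{shift}
For $h,\varphi\in C^2$, the variable $\Psi_m[X+h]$ is integrable, and
\begin{align}
\frac d{ds}\E\Psi_m[X+h+s\varphi]\Big|_{s=0}&=M^\Lambda(h;\varphi),\label{first}\\
\E\Psi_m[X+h]&=\E\Psi_m[X]+\sum_{q\ge1}\Phi_q(h).\label{series}
\end{align}
\end{lemma}

\begin{proof}
At any point, $\nabla X$ is independent of $(X,\nabla^2X)$. Also $\E\det(\nabla_J^2X+B)=\det B$ for deterministic $B$. This is because $\E[\partial_{ab}X\,\partial_{cd}X]$ is symmetric in all four indices, so that in Wick's formula any term pairing two entries is cancelled by exchanging their columns.

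The weighted Rice formula (Aza\"\i s and Wschebor, 2009, Theorems 6.2 and 6.4) holds for $C^1$ Gaussian fields with non-degenerate one-point laws and a.s.\ no degenerate zero. Applied to \eqref{morse}, it gives integrability and
\[
\E\Psi_m[X+h]=\sum_J\int_J\E\big[(X+h)\det\nabla_J^2(X+h)\big]\,\gamma_J^\Lambda(\nabla h).
\]
With $\Lambda+\varepsilon^2I$ in place of $\Lambda$, the right side equals $\E M^{\varepsilon^2I}(X+h;X+h)$. Put $f_s=X+h+s\varphi$. By Lemma \ref{variation},
\[
\frac d{ds}\E M^{\varepsilon^2I}(f_s;f_s)=M^{\Lambda+\varepsilon^2I}(h+s\varphi;\varphi)-\sum_{\dim J\ge1}\int_J\E\big[\ip{\cof(\nabla_J^2f_s)\nabla_J\varphi}{\nabla_Jf_s}\gamma_J^{\varepsilon^2I}(\nabla f_s)\big].
\]
Now $\gamma_J^{\varepsilon^2I}(v)$ is at most the $N(0,\varepsilon^2I_k)$ density at $v_S$. Moreover $\nabla_Jf_s$ has a bounded density and is independent of the Hessian. So the last sum is $O(\varepsilon)$, locally uniformly in $s$. Integrating in $s$ and letting $\varepsilon\to0$ proves \eqref{first}.

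Thus $F(s)=\E\Psi_m[X+sh]$ has $F'(s)=M^\Lambda(sh;h)$, and $F'(0)=\Phi_1(h)$. By Lemma \ref{variation} again,
\[
F''(s)=-\sum_{\dim J\ge1}s^{k-1}\int_J\ip{\cof(\nabla_J^2h)\nabla_Jh}{\nabla_Jh}\,\gamma_J(s\nabla h).
\]
Expanding $\gamma_J$ and integrating twice gives \eqref{series}.
\end{proof}

Let $f_q$ be the kernel of ${:}\Phi_q(X){:}$. We need two formulae for it. Put
\[
\eta=\lambda_1+\dots+\lambda_q,\qquad\widehat J(\eta)=\int_Je^{\ii\ip\eta x}dx,\qquad w(\lambda)=(|\lambda|^2+|\lambda|^4)^{1/2}.
\]
The first formula comes from \eqref{u}. By the Cauchy--Binet formula,
\[
\Big\langle\cof\Big(\sum_jz_j\lambda_j\lambda_j^{\top}\Big)v,v\Big\rangle=\sum_{|I|=k-1}\det(\lambda_I,v)^2\prod_{j\in I}z_j\qquad\text{in }\R^k .
\]
Hence, for $q\ge2$,
\begin{equation}\label{K}
f_q=\sum_{1\le\dim J<q}K_{J,q}(\lambda)\widehat J(\eta),\qquad K_{J,q}(\lambda)=c_{k,q}\sum_{|I|=k-1}\Big(\prod_{j\notin I}\partial_{\lambda_j}\Big)\big[{\det}_J(\lambda_I,v)^2\gamma_J(v)\big]_{v=0}.
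\end{equation}
Here $c_{k,q}\ne0$, $I\subset\{1,\dots,q\}$, $\partial_\lambda$ is the derivative in $v$ along $\lambda$, and $\det_J$ is the determinant of the tangential components. In particular $|K_{J,q}|\le C\prod_jw(\lambda_j)$. Also, for a constant $c_J\ne0$,
\begin{equation}\label{simplex}
K_{J,k+1}(\lambda)=c_J\,{\det}_J(\lambda_1,\dots,\lambda_k)^2\qquad\text{whenever }\eta=0 .
\end{equation}
We write $f_q^\circ$ for the term $J=T^\circ$ in \eqref{K}. It vanishes unless $q-n-1$ is even and non-negative.

The second formula comes from comparing homogeneous terms in \eqref{first} and \eqref{series}. Since $M^\Lambda(h;\varphi)$ contains no derivative of $\varphi$,
\begin{equation}\label{kappa}
f_q=\sum_{\dim J<q}\kappa_{J,q}(\lambda_2,\dots,\lambda_q)\,\widehat J(\eta),\qquad|\kappa_{J,q}|\le C\prod_{j=2}^qw(\lambda_j).
\end{equation}
By the symmetry of $f_q$, any other variable may play the part of $\lambda_1$.

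\section{A CLT for the Euler integral}

\begin{theorem}\label{main}
Let $X$ be admissible, and assume one of the following.
\begin{itemize}
\item[(a)] $X$ is isotropic and $n\ge2$.
\item[(b)] $\psi\in L^{n+1}(\R^n)$ and $n\le23$.
\item[(c)] $\psi\in L^{n+1}(E)$ for every coordinate subspace $E$, including $\R^n$.
\end{itemize}
Then $m^{-n}\Var\Psi_m[X]\to\sigma^2$ as $m\to\infty$, where $0<\sigma^2<\infty$, and \eqref{clt} holds in total variation. Here $\sigma^2=\sum_{q>n}\sigma_q^2$, with $\sigma_q^2$ given by \eqref{sq} and \eqref{s3} below.
\end{theorem}

By Lemma \ref{corr}(i), each hypothesis implies \eqref{standing}, and (a) implies (c) when $n\ge3$. So in case (a) we may assume that $n=2$.

\subsection{Four supporting lemmas}

Let $C_{J,q}$ be the covariance function of the stationary field ${:}u_{J,q}(X){:}$.

\begin{lemma}\label{tail}
Assume \eqref{standing}. There are $q_0$ and numbers $\varepsilon_q$, with $\sum_qq\varepsilon_q<\infty$, such that $\Var I_q(f_q)\le\varepsilon_qm^n$ for all $q\ge q_0$ and $m\ge1$. Moreover $\Psi_m[X]\in L^2$, and
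\[
\Psi_m[X]=\E\Psi_m[X]+\sum_{q\ge1}I_q(f_q).
\]
\end{lemma}

\begin{proof}
In this proof constants do not depend on $q$. For a homogeneous polynomial $Q$ of degree $L\ge1$, put $\|Q\|^2=\Var{:}Q(\nabla X(0)){:}$. In coordinates in which $\Lambda=I$, this is $\sum_\alpha\alpha!\,Q_\alpha^2$, where the $Q_\alpha$ are the coefficients of $Q$. For constants we use the same sum. Differentiating $Q$, or multiplying it by a coordinate, multiplies the norm by at most $C\sqrt{L+1}$. If $Q'$ has the same degree as $Q$, then
\begin{equation}\label{mehler}
\big|\E[{:}Q(\nabla X(0)){:}\ {:}Q'(\nabla X(t)){:}]\big|\le\omega(t)^L\|Q\|\|Q'\| .
\end{equation}

Fix $J$ and put $b_l=\|\gamma_{J,l}\|^2$. For $0<\vartheta<1$, let $G(v)=\gamma_J^{(1-\vartheta^2)\Lambda}(\vartheta v)$. Then $\E G(\nabla X+v)=\gamma_J(\vartheta v)$, so the $l$-th chaos of $G(\nabla X)$ is $\vartheta^l{:}\gamma_{J,l}(\nabla X){:}$. Hence
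\[
\sum_l\vartheta^{2l}b_l=\E G(\nabla X)^2\le\gamma_J(0)\sup G\le C(1-\vartheta^2)^{-k/2}.
\]
Taking $\vartheta^2=1-1/N$ gives
\begin{equation}\label{b}
\sum_{l\le N}b_l\le CN^{k/2},\qquad N\ge2 .
\end{equation}

Let $q\ge2n$ and $l=q-k-1$. Then $q(q-1)u_{J,q}$ is a sum of boundedly many products of $k-1$ Hessian entries with a polynomial $Q$ in the gradient. Each $Q$ has degree $L=l+2$, and $\|Q\|^2\le Cq^2b_l$.

Compute $C_{J,q}(t)$ by summing over pairings of the factors at $0$ with those at $t$. If $j\le k-1$ Hessian entries at $0$ are paired with gradients at $t$, then $j$ Hessian entries at $t$ are paired with gradients at $0$. Each of these $2j$ pairs gives a third derivative of $\rho$, which is $O(\min(1,|t|))$. Pairs of Hessian entries give bounded factors. The remaining pairings sum to a covariance of $j$-th derivatives of the two polynomials, to which \eqref{mehler} applies. Since $L-j\ge q-2n$, we obtain
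\[
|C_{J,q}(t)|\le Cq^{-2}b_l\,\big(1+q\min(1,|t|^2)\big)^n\,\omega(t)^{q-2n}.
\]
By Lemma \ref{corr}(ii) and \eqref{b}, for all large $q$,
\[
\int_{E_J}|C_{J,q}|\le Cq^{-2-k/2}b_{q-k-1}+Ce^{-cq}.
\]
Summing over dyadic blocks and using \eqref{b}, we see that $q$ times this bound is summable. The variance of $\int_J{:}u_{J,q}(X){:}$ is at most $m^k\int_{E_J}|C_{J,q}|$, so the first claim follows.

Therefore $\Xi=\E\Psi_m[X]+\sum_qI_q(f_q)$ converges in $L^2$. Let $Z$ belong to the Gaussian space of $X$, and put $h(x)=\E[ZX(x)]$, a $C^2$ function. By the Cameron--Martin formula and \eqref{series}, the product of $e^{Z-\E Z^2/2}$ with either $\Psi_m[X]$ or $\Xi$ is integrable, with mean $\E\Psi_m[X+h]$. By uniqueness of Laplace transforms, $\Psi_m[X]-\Xi$ has conditional mean zero given any finite set of such $Z$. Martingale convergence gives $\Psi_m[X]=\Xi$.
\end{proof}

For the next lemmas, let $g=\Delta^2\rho-\Delta\rho$. This is the Fourier transform of $w^2\mu$, and $|g|\le C\psi$. For finite positive measures $\nu_j$ we have
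\begin{equation}\label{basic}
\int|\widehat J(\eta)|^2\prod_j\nu_j(d\lambda_j)=\int_J\int_J\prod_j\hat\nu_j(x-y)\,dx\,dy\le m^k\int_{E_J\cap[-m,m]^n}\prod_j|\hat\nu_j| .
\end{equation}

\begin{lemma}\label{faces}
Under the hypotheses of Theorem \ref{main}, $\|f_q-f_q^\circ\|^2=o(m^n)$ for each fixed $q$.
\end{lemma}

\begin{proof}
Clearly $\|f_1\|=O(1)$, so let $q\ge2$. By \eqref{K} and \eqref{basic}, a face with $1\le k<\min(n,q)$ contributes at most
\begin{equation}\label{crude}
Cm^k\int_{E_J\cap[-m,m]^n}|g|^{k+1}.
\end{equation}
In case (a) we have $n=2$ and $k=1$, and this is $o(m^2)$ because $g$ vanishes at infinity. In case (c), H\"older's inequality bounds it by $Cm^{k+k(n-k)/(n+1)}=o(m^n)$.

In case (b) we have no direct control of $g$ on $E_J$, and we cut off high frequencies. Take a smooth even $\zeta$, with $0\le\zeta\le1$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For $R\ge1$, let $g_R$ be the Fourier transform of $\zeta(\cdot/R)w^2\mu$. It is the convolution of $g$ with a Schwartz approximate identity at scale $1/R$. By Jensen's inequality and Fubini's theorem,
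\[
\|g_R\|_\infty\le C,\qquad\int_{E_J}|g_R|^{n+1}\le CR^{n-k}.
\]
Let $\Omega_R=\{\max_j|\lambda_j|\le R\}$. If $k<q$ and $0\le\theta\le(k+1)/(n+1)$, then $|g_R|^q\le C|g_R|^{\theta(n+1)}$. So \eqref{basic} and H\"older's inequality give
\[
V_J(R):=\int_{\Omega_R}|\widehat J(\eta)|^2\prod_jw(\lambda_j)^2\,d\mu^{\otimes q}\le CR^{(n-k)\theta}m^{2k-k\theta}.
\]
Take $\theta=0$ for $k=0$, and $\theta=1$ for $k=n$. Otherwise put $d=n-k$ and choose
\[
\max\Big(0,1-\frac dk\Big)<\theta<\min\Big(\frac4d,\ \frac{k+1}{n+1}\Big).
\]
Since $(k+1)/(n+1)=1-d/(n+1)$, this is possible provided that $k(d-4)<d^2$. That is obvious for $d\le4$. For $d>4$ it follows from $k\le23-d$, because $2d^2-27d+92$ has discriminant $-7$.

With these choices there is $\beta>0$ such that $V_J(R)\le CR^{4-\beta}m^n$ for every $J$ with $k<q$. Moreover $V_J(R)=o(m^n)$ for fixed $R$ when $J\ne T^\circ$. The latter bound and \eqref{K} give
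\[
\|(f_q-f_q^\circ)1_{\Omega_R}\|^2=o(m^n).
\]

On $\Omega_{2R}\setminus\Omega_R$ some $w(\lambda_j)$ exceeds $R^2$. Using \eqref{kappa} with that variable omitted,
\[
\|f_q1_{\Omega_{2R}\setminus\Omega_R}\|^2\le CR^{-4}\sum_{\dim J<q}V_J(2R)\le CR^{-\beta}m^n .
\]
Summing dyadically, $\|f_q1_{\Omega_R^c}\|^2\le CR^{-\beta}m^n$. Finally, for $q>n$ and $R\ge2$, \eqref{K} and \eqref{basic} give
\[
\|f_q^\circ1_{\Omega_R^c}\|^2\le Cm^n\|g-g_{R/2}\|_{L^q}\|g\|_{L^q}^{q-1}.
\]
Divide the last three estimates by $m^n$, let $m\to\infty$, and then let $R\to\infty$.
\end{proof}

\begin{lemma}\label{bulk}
Under the hypotheses of Theorem \ref{main}, for each $q>n$ the limit $\sigma_q^2=\lim m^{-n}q!\|f_q^\circ\|^2$ exists and is finite. Moreover $\|f_q^\circ\otimes_rf_q^\circ\|=o(m^n)$ for $0<r<q$.
\end{lemma}

\begin{proof}
Suppose first that $\psi\in L^q(\R^n)$. Only first and second derivatives occur in \eqref{u}, so $|C_{T^\circ,q}|\le C\psi^q$. By dominated convergence,
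\begin{equation}\label{sq}
\sigma_q^2=\int_{\R^n}C_{T^\circ,q}(t)\,dt .
\end{equation}
For the same reason,
\[
\|f_q^\circ\otimes_rf_q^\circ\|^2\le C\int_{T^4}\psi(x-y)^r\psi(x-z)^{q-r}\psi(z-z')^r\psi(y-z')^{q-r}.
\]
Bound the product of the first two factors by $\psi(x-y)^q+\psi(x-z)^q$, and integrate in $x$. What remains is at most $Cm^n\int_B\psi^r\int_B\psi^{q-r}$, where $B=[-m,m]^n$. H\"older's inequality, applied outside a large fixed ball, gives $\int_B\psi^r=o(m^{n(1-r/q)})$, and likewise with $q-r$. So the whole is $o(m^{2n})$.

This settles (b) and (c). In case (a) with $n=2$, it settles $q\ge5$ by Lemma \ref{corr}(i), and $f_4^\circ=0$. There remains $q=3$.

The kernels in \eqref{K} vanish when some $\lambda_j=0$. We may therefore compute norms with the restriction $\mu_0$ of $\mu$ to $\R^2\setminus\{0\}$. Its Fourier transform $\rho_0$ vanishes at infinity, by isotropy. In \eqref{kappa}, the edges and vertices have squared norm $o(m^2)$, by \eqref{basic}. The interior term is $\frac16\phi_\Lambda(0)F$, where
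\[
F=\det(\lambda_2,\lambda_3)^2\,\widehat{T^\circ}(\eta).
\]
With Lemma \ref{faces}, this gives $\|f_3^\circ-\frac16\phi_\Lambda(0)F\|=o(m)$.

Fix $|\lambda_2|$ and $|\lambda_3|$. The map from the two polar angles to $\xi=\lambda_2+\lambda_3$ is two-to-one onto an annulus, away from a null set. Its Jacobian is
\[
|\det(\lambda_2,\lambda_3)|=2A(|\xi|,|\lambda_2|,|\lambda_3|),
\]
where $A$ is the area of the triangle with the given sides, and is $0$ if there is none. So the image of $\det(\lambda_2,\lambda_3)^4\mu_0^{\otimes2}$ under this map has density
\[
s(\xi)=\frac4{\pi^2}\int A(|\xi|,|\lambda_2|,|\lambda_3|)^3\,d\mu_0^{\otimes2}.
\]
Since $A$ is continuous and $2A\le|\lambda_2||\lambda_3|$, the function $s$ is bounded and continuous. Hence so is $s*\mu_0$. By Fej\'er's theorem, $m^{-2}\|F\|^2\to4\pi^2(s*\mu_0)(0)$, and thus
\begin{equation}\label{s3}
\sigma_3^2=\frac83\,\phi_\Lambda(0)^2\int A(|\lambda_1|,|\lambda_2|,|\lambda_3|)^3\,d\mu^{\otimes3}<\infty .
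\end{equation}

For $u\in L^2(\mu_0)$, boundedness of $s$ and Plancherel's theorem give
\[
\Big\|\int F(\lambda_1,\cdot,\cdot)u(\lambda_1)\,d\mu_0(\lambda_1)\Big\|^2\le C\int_T|\widehat{u\mu_0}|^2\le C\|u\|^2\int_{[-m,m]^2}|\rho_0| .
\]
The last step is Schur's test for the kernel $\rho_0(x-y)$ on $T$. Therefore $\|F\|_{op}=o(m)$, and so $\|f_3^\circ\|_{op}=o(m)$. Now apply \eqref{op}.
\end{proof}

\begin{lemma}\label{pos}
Under \eqref{standing}, there is $q>n$ such that $\liminf m^{-n}\|f_q^\circ\|^2>0$.
\end{lemma}

\begin{proof}
If $n=1$, take $q=2$, for which $\|f_2^\circ\|^2=c\int_T\int_T\rho''(x-y)^2\,dx\,dy$. So let $n\ge2$. The set $\Sigma=\operatorname{supp}\mu\setminus\{0\}$ is symmetric and spans $\R^n$. Write $K$ for $K_{T^\circ,q}$, with $q$ the length of its argument.

\emph{Step 1: a sufficient condition.} Let $a\in\Sigma$, and let $B\not\ni0$ be a closed ball centred at $a$. Take a smooth $\zeta\ge0$ supported in $B$ with $\zeta(a)>0$, and put $\nu=\zeta|\lambda|^2\mu$. Then $\hat\nu$ is the convolution of $\Delta\rho$ with a Schwartz function, so $|\hat\nu|^{2p}$ is integrable. It is the Fourier transform of $\nu^{*p}$ convolved with its reflection. That measure thus has a continuous density, positive at $0$. Consequently:
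\begin{itemize}
\item[$(*)$] the image of $\mu^{\otimes2p}$, restricted to $B^p\times(-B)^p$, under summation dominates a positive multiple of Lebesgue measure near $0$.
\end{itemize}
Suppose that a list in $\Sigma^q$ has sum zero, contains $p$ pairs $(a,-a)$, and has $K\ne0$. Choose $B$, and neighbourhoods of the other entries, on which $|K|\ge c$. Shrink the latter neighbourhoods. By $(*)$, the image of $|K|^2\mu^{\otimes q}$ under summation then dominates a positive multiple of Lebesgue measure on a ball $B'$ about $0$. Hence $\|f_q^\circ\|^2\ge c\int_{B'}|\widehat{T^\circ}|^2\ge c'm^n$. It remains to find such a list.

\emph{Step 2: a list with sum zero.} Choose linearly independent $e_1,\dots,e_{n-1},a\in\Sigma$, and put $\ell(v)=\det(e_1,\dots,e_{n-1},v)$. Apply $(*)$ to a ball about $a$ on which $\ell\ne0$. By compactness, every small vector is a sum of $2p$ elements of $\Sigma\setminus\ker\ell$. So there are $b_1,\dots,b_L\in\Sigma\setminus\ker\ell$, with $L\ge2$ even, such that the list
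\[
\lambda=(e_1,\dots,e_{n-1},b_1,\dots,b_L)
\]
has sum zero. For this list define
\[
H(v)=\sum_{|I|=n-1}\Big(\prod_{j\notin I}\partial_{\lambda_j}\Big)\big[\det(\lambda_I,v)^2\phi_\Lambda(v)\big].
\]

\emph{Step 3: appending pairs.} Append pairs $\pm a_1,\dots,\pm a_N$ to $\lambda$, and consider \eqref{K}. A term in which $I$ contains both members of an appended pair vanishes. A term in which $I$ contains exactly one member changes sign when the two are exchanged, so these terms cancel. Thus the new value of $K$ is a non-zero multiple of $\partial_{a_1}^2\cdots\partial_{a_N}^2H(0)$.

Let $\xi_i$ be independent standard normal variables, and put $F(s)=\E H(\sqrt s\sum_{i<n}\xi_ie_i)$. Since $H$ is a polynomial times $\phi_\Lambda$, taking Fourier transforms shows that $F$ is analytic near $[0,\infty)$. Also
\[
F^{(N)}(0)=2^{-N}\Big(\sum_{i<n}\partial_{e_i}^2\Big)^NH(0).
\]
As $s\to\infty$,
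\[
(2\pi s)^{(n-1)/2}F(s)\ \longrightarrow\ \int_{\R^{n-1}}H\Big(\sum_iy_ie_i\Big)dy .
\]
Every term of $H$ containing a derivative along some $e_i$ integrates to zero. Only $I=\{1,\dots,n-1\}$ remains. Integrating $\ell^2\phi_\Lambda$ along $\ker\ell$ gives a function $c\,\ell^2e^{-c'\ell^2}$, so the limit is
\[
c\prod_{j=1}^L\ell(b_j)\cdot\frac{d^L}{dy^L}\big(y^2e^{-c'y^2}\big)\Big|_{y=0}\ \ne\ 0 .
\]
Thus $F$ tends to zero without vanishing identically, and is not a polynomial. Choose $N\ge(n-1)p$ with $F^{(N)}(0)\ne0$. Then $K\ne0$ for some list obtained by appending $N$ pairs $\pm e_i$ to $\lambda$. One of these pairs occurs at least $p$ times, and Step 1 applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put
\[
F_m=m^{-n/2}(\Psi_m[X]-\E\Psi_m[X]),\qquad F_m^Q=m^{-n/2}\sum_{n<q\le Q}I_q(f_q^\circ).
\]
By Lemmas \ref{tail}--\ref{bulk}, $\|F_m\|_*$ stays bounded as $m\to\infty$, and
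\[
\lim_{Q\to\infty}\limsup_{m\to\infty}\|F_m-F_m^Q\|_*=0 .
\]
It follows that $\Var F_m\to\sigma^2=\sum_q\sigma_q^2<\infty$. Lemma \ref{pos} gives $\sigma^2>0$. By Lemma \ref{bulk} and (W3), $\Gamma(F_m^Q)\to\sum_{q\le Q}\sigma_q^2$ in $L^2$ for each $Q$. Then \eqref{gamma} yields $\E|\Gamma(F_m)-\sigma^2|\to0$, and (W4) completes the proof.\qed

\section{Sharpness of the hypotheses}

\begin{theorem}\label{sharp}
\leavevmode
\begin{itemize}
\item[(i)] For every $n\ge1$ and $p>n+1$ there is a smooth admissible field, with $\psi\in L^p(E)$ for every subspace $E$, such that no affine normalisation of $\Psi_m[X]$ converges in law to $N(0,1)$.
\item[(ii)] For every $n\ge24$ there is a tame field for which the left side of \eqref{clt} is not tight.
\end{itemize}
\end{theorem}

Part (i) with $n=1$ also shows that Theorem \ref{main}(a) does not extend to the line.

\subsection{The exponent $n+1$}

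\begin{proof}[Proof of (i)]
Choose $a$ with $\max(n/p,\,n/(n+2))<a<n/(n+1)$. Let $e_1,\dots,e_n$ be the standard basis, let $e_0=-e_1-\dots-e_n$, and take
\[
\rho(t)=(1+|t|^2)^{-a/2}\sum_{i=0}^n\cos\ip{e_i}t .
\]
The first factor is a constant times $\int_0^\infty s^{a/2-1}e^{-s}e^{-s|t|^2}ds$. So $\rho$ is a smooth covariance, and $\mu$ gives mass at least $c\varepsilon^a$ to the ball of radius $\varepsilon\le1$ about each $e_i$. Also $\psi=O(|t|^{-a})$.

Put $V=m^{2n-a(n+1)}$, so that $m^n=o(V)$. By \eqref{basic}, $\|f_{n+1}^\circ\|^2\le CV$, and $\|f_q^\circ\|^2=O(m^n)$ for each $q\ge n+2$. For $k<n$, the bound \eqref{crude} is at most $C(m^k+m^{2k-a(k+1)})\log(2m)=o(V)$. With Lemma \ref{tail}, this gives
\[
\big\|\Psi_m[X]-\E\Psi_m[X]-I_{n+1}(f_{n+1}^\circ)\big\|_{L^2}=o(V^{1/2}).
\]

Let $u_i$ be the indicator of the ball of radius $\delta/m$ about $e_i$, normalised in $L^2(\mu)$, where $\delta$ is small and fixed. On the product of these balls, $\widehat{T^\circ}(\eta)/m^n$ is close to $1$. By \eqref{simplex}, $K_{T^\circ,n+1}$ is close to a non-zero constant there. Therefore
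\[
\|f_{n+1}^\circ\|_{op}\ge|\ip{f_{n+1}^\circ}{u_0\otimes\dots\otimes u_n}|\ge cm^nm^{-a(n+1)/2}=cV^{1/2}.
\]
By \eqref{op} and (W2), the standardised $I_{n+1}(f_{n+1}^\circ)$ does not converge to $N(0,1)$ along any subsequence. By (W1), its subsequential limits have mean $0$ and variance $1$. The convergence of types theorem now proves the claim.
\end{proof}

\subsection{The dimension $23$}

\begin{proof}[Proof of (ii)]
Let $k=n-7\ge17$, and write $t=(t',t'')\in\R^k\times\R^7$. Let $e_1,\dots,e_k$ be the standard basis of $\R^k$, and let $e_0=-e_1-\dots-e_k$. Since $k>49/3$, we can fix $\delta\in(0,1/2)$ with
\begin{equation}\label{delta}
k-\frac k7\big(2+\delta(k+1)\big)>\frac n2 .
\end{equation}
Put $m_j=2^j$ and $R_j=m_j^{k/7}$. Let $\rho_0$ have spectral density $(1+|\lambda|^2)^{-n/2-2-\delta}$, and take
\[
\rho(t)=\rho_0(t)+\sum_{j\ge1}R_j^{-4-2\delta}\exp\Big(-\frac{|t'|^2}{2m_j^2}-\frac{R_j^2|t''|^2}2\Big)\sum_{i=0}^k\cos\big(R_j\ip{e_i}{t'}\big).
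\]
Rescaling to unit variance affects nothing below.

\emph{Step 1: conditions (T1)--(T3).} The spectral density is everywhere positive, which gives (T1). Since $R_j$ grows geometrically,
\[
\int|\lambda|^4\min(1,|\lambda|^2|t|^2)\,d\mu\le C|t|^{2\delta}+C\sum_jR_j^{-2\delta}\min(1,R_j^2|t|^2)\le C|t|^{2\delta}.
\]
This gives (T2), $C^2$ paths, and
\begin{equation}\label{holder}
\|\nabla^2X(t)-\nabla^2X(0)\|_{L^2}\le C|t|^\delta .
\end{equation}
The derivatives of order at most $4$ of the Bessel kernel $\rho_0$ decay exponentially. Those of the $j$-th summand have $L^1$ norm at most $CR_j^{-2\delta}m_j^kR_j^{-7}=CR_j^{-2\delta}$. Together with uniform continuity, this gives (T3).

\emph{Step 2: condition (T4).} Fix a ball $D$ and $v\in\R^n$. By Theorem 6.3 of Aza\"\i s and Wschebor (2009), the third factorial moment of the number of solutions of $\nabla X=v$ in $D$ is
\[
\int_{D^3}\E\Big[\prod_{i=1}^3|\det\nabla^2X(t_i)|\ \Big|\ \nabla X(t_i)=v,\ i\le3\Big]\,P(t_1,t_2,t_3)\,dt_1dt_2dt_3 ,
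\]
where $P$ is the joint density of the three gradients at $(v,v,v)$. It suffices to show that this is finite. Label the points so that $r=|t_2-t_1|\le s=|t_3-t_1|\le|t_3-t_2|$. Let $u$ and $u'$ be the directions of $t_2-t_1$ and $t_3-t_1$. Write $\perp$ for projection onto $u^\perp$, and put $\theta=|u'^\perp|$.

The Cameron--Martin space $\mathcal H$ of $X$ contains the Sobolev space $H^{n/2+2+\delta}$ continuously. In particular, some $h\in\mathcal H$ has gradient $v$ on $D$. Under the conditioning, any $Z$ in the Gaussian space of $X$ therefore has mean at most $\|h\|_{\mathcal H}\|Z\|_{L^2}$ in modulus, and variance at most $\|Z\|_{L^2}^2$.

Under the conditioning, $\nabla^2X\,u$ also has average zero on the segment $[t_1,t_2]$. By \eqref{holder}, $\nabla^2X(t_1)u$ and $\nabla^2X(t_2)u$ are then $O(r^\delta)$ in every conditional moment norm. Likewise $\nabla^2X(t_3)u'$ is $O(s^\delta)$. Since $|\det H|\le|Hu|\,\|H\|^{n-1}$ for unit $u$, the conditional expectation is at most $Cr^{2\delta}s^\delta$.

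To bound $P$, let $a$ be a unit vector. The variance of $\ip a{\nabla X(t)}$, given the gradient at some other points, is at least $\ip a{\nabla h(t)}^2/\|h\|_{\mathcal H}^2$ for every $h$ whose gradient vanishes at those points. We use three test functions. In the first two, $h(x)=\frac12\ip{A(x-t_1)}{x-t_1}$, multiplied by a fixed cutoff equal to $1$ near $D$.
\begin{itemize}
\item Take $A=au^\top+ua^\top$. The variance at $t_2$, given the gradient at $t_1$, is at least $cr^2$.
\item Take $A=bb'^\top+b'b^\top$, where $b$ and $b'$ are the directions of $a^\perp$ and $u'^\perp$. Then $Au=0$ and $\ip a{Au'}\ge\theta|a^\perp|$. So the variance at $t_3$, given the gradients at $t_1$ and $t_2$, is at least $cs^2\theta^2|a^\perp|^2$.
\item Take $h(x)=\ip a{x-t_3}\zeta((x-t_3)/s)$, with $\zeta$ smooth, equal to $1$ near $0$, and supported in the ball of radius $1/2$. Then $\|h\|_{\mathcal H}\le Cs^{-1-\delta}$, so the same variance is also at least $cs^{2+2\delta}$.
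\end{itemize}
Multiplying the determinants of the successive conditional covariances gives
\[
P\le Cr^{-n}s^{-n-\delta}(s^\delta+\theta)^{1-n}.
\]
The integral of $(s^\delta+\theta)^{1-n}$ over $u'$ is at most $C\log(2+1/s)$. So the factorial moment is at most
\[
C\int_0^{\operatorname{diam}D}s^{-1}\log(2+1/s)\int_0^sr^{2\delta-1}\,dr\,ds<\infty .
\]
Thus $X$ is tame.

\emph{Step 3: one face dominates.} Let $m=m_j$ and $R=R_j$. For $0\le i\le k$, put
\[
h_i(x)=R^{-2-\delta}\exp\Big(\ii R\ip{e_i}{x'}-\frac{|x'|^2}{2m^2}-\frac{R^2|x''|^2}2\Big).
\]
This is the Fourier transform of $R^{-2-\delta}\nu_i$, where $\nu_i$ is a Gaussian probability measure and $\mu\ge\frac12R^{-4-2\delta}\nu_i$. Hence $h_i=\widehat{u_i\mu}$ with $\|u_i\|^2\le2$. The multilinear form of $\Phi_{k+1}$ therefore satisfies
\[
|\Phi_{k+1}(h_0,\dots,h_k)|\le C\|f_{k+1}\| .
\]
Only faces of dimension at most $k$ contribute to the left side.

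On $J_0=(0,m)^k\times\{0\}$, the phases of the $h_i$ cancel in the product. The integrand there is
\[
R^{2k}\big(K_{J_0,k+1}(e_0,\dots,e_k)+o(1)\big)R^{-(2+\delta)(k+1)}e^{-(k+1)|x'|^2/2m^2},
\]
uniformly as $j\to\infty$. The constant is non-zero by \eqref{simplex}. So $J_0$ contributes at least $cm^kR^{-2-\delta(k+1)}$ in modulus.

On any other face of dimension at most $k$, each term of the integrand contains at most $2k$ derivatives. It is thus $O(R^{-2-\delta(k+1)}e^{-R^2|x''|^2/4})$. Either the face has at most $k-1$ free coordinates among the first $k$, or $|x''|\ge m$ on it. In both cases its contribution is $O(m^{k-1}R^{-2-\delta(k+1)})$. Consequently, by \eqref{delta},
\[
m^{-n/2}\|f_{k+1}\|\ge cm^{k-n/2}R^{-2-\delta(k+1)}\longrightarrow\infty\qquad\text{along }m=m_j .
\]

By Lemma \ref{tail}, the left side of \eqref{clt} is the sum of a term bounded in $L^2$ and a term $P_m$ lying in a fixed finite sum of chaoses. We may include the chaos of order $k+1$ in $P_m$, so that $\|P_{m_j}\|_{L^2}\to\infty$. By (W1) and the Paley--Zygmund inequality, $|P_m|\ge\frac12\|P_m\|_{L^2}$ with probability at least $c$. Tightness therefore fails.
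\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Adler, R.J., Taylor, J.E., 2007. Random Fields and Geometry. Springer.
\item Angst, J., Dalmao, F., Poly, G., 2023. A total variation version of Breuer--Major central limit theorem under $\mathbb D^{1,2}$ assumption. arXiv:2309.06265.
\item Arcones, M.A., 1994. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. Ann. Probab. 22, 2242--2274.
\item Aza\"\i s, J.-M., Wschebor, M., 2009. Level Sets and Extrema of Random Processes and Fields. Wiley.
\item Baryshnikov, Y., Ghrist, R., 2009. Target enumeration via Euler characteristic integrals. SIAM J. Appl. Math. 70, 825--844.
\item Bobrowski, O., Borman, M., 2012. Euler integration of Gaussian random fields and persistent homology. J. Topol. Anal. 4, 49--70.
\item Breuer, P., Major, P., 1983. Central limit theorems for non-linear functionals of Gaussian fields. J. Multivariate Anal. 13, 425--441.
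\item Cuzick, J., 1978. Local nondeterminism and the zeros of Gaussian processes. Ann. Probab. 6, 72--84.
\item Dobrushin, R.L., Major, P., 1979. Non-central limit theorems for non-linear functionals of Gaussian fields. Z. Wahrsch. Verw. Gebiete 50, 27--52.
\item Estrade, A., Le\'on, J.R., 2016. A central limit theorem for the Euler characteristic of a Gaussian excursion set. Ann. Probab. 44, 3849--3878.
\item Gass, L., 2025. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. arXiv:2501.07356.
\item Maini, L., Nourdin, I., 2024. Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields. Ann. Probab. 52, 737--763.
\item McAuley, M., 2026. Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association. arXiv:2601.04002.
\item M\"uller, D., 2017. A central limit theorem for Lipschitz--Killing curvatures of Gaussian excursions. J. Math. Anal. Appl. 452, 1040--1081.
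\item Naitzat, G., Adler, R.J., 2015. A central limit theorem for the Euler integral of a Gaussian random field. arXiv:1506.08772.
\item Nourdin, I., 2013. Lectures on Gaussian approximations with Malliavin calculus. S\'eminaire de Probabilit\'es XLV, Springer, 3--89.
\item Nourdin, I., Peccati, G., 2012. Normal Approximations with Malliavin Calculus. Cambridge University Press.
\item Stroock, D.W., 1987. Homogeneous chaos revisited. S\'eminaire de Probabilit\'es XXI, Springer, 1--7.
\item Vidotto, A., 2021. Random Lipschitz--Killing curvatures: reduction principles, integration by parts and Wiener chaos. arXiv:2108.01354.
\end{list}

\end{document}
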